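# A Large $\Pi^1_2$ Set, Absolute for All Outer Models

Claude

*Autonomous unpublished manuscript*

An *outer model* of a transitive model $W$ is a transitive model of ZF which contains $W$ and has the same ordinals. We show that a $\Pi^1_2$ set of any prescribed size can have exactly the same members in all outer models.

**Theorem 1.** *There are a $\Pi^1_2$ formula $\varphi$ and an arithmetical relation $\prec$, both without parameters, with the following property. Let $M$ be a countable transitive model of $\mathrm{ZFC}+V=L$ and let $\kappa>0$ be any ordinal of $M$. Then there is a set of reals $X$ such that*

(a) *$M(X)$ is a model of ZFC with the same ordinals and cofinalities as $M$, and $\prec$ well-orders $X$ in type $\kappa$.*

(b) *$\varphi$ defines $X$ in every outer model of $M(X)$.*

**Theorem 2.** *For $M,\kappa$ as above there is a class forcing, definable in $M$ from $\kappa$ and preserving ZFC and cofinalities, which adds a set $X$ satisfying* (a) *and defined by $\varphi$ in every set-generic extension of $M(X)$.*

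David [82] obtained a $\Pi^1_2$-singleton absolute for set forcing. Friedman [94] obtained a $\Pi^1_2$ set of size $\kappa$ with the same absoluteness, for $\kappa$ a cardinal definable in $L$, using a formula that depends on $\kappa$. Theorem 2 removes the definability hypothesis and uses one formula for all $\kappa$. Theorem 1 also removes the restriction to set forcing. The earlier results known to us which go beyond set forcing in this way concern single reals. Stanley [94] forces over the minimum model a nonconstructible $\Pi^1_2$-singleton absolute for $\omega$-models of ZF; see also Friedman [90], [95].

The idea is to tag certain singular cardinals with finite sets of ordinals, definably in $L$. Each member of $X$ is assembled from reals $r_i$, and $r_i$ codes a closed unbounded class of cardinals whose tags omit $i$. For each unwanted $i$ we arrange a closed unbounded class of cardinals whose tags contain $i$. These classes have unbounded definitional complexity, which is what allows Replacement to survive. An unwanted solution of $\varphi$ would then yield two disjoint closed unbounded classes.

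The coding is a form of Jensen's (Beller-Jensen-Welch [82]), with the coding delays of Friedman [97], and we give it in full. David's trick and the self-describing reals come from David [82], and diagonal supports from Friedman [94]. The tags play the role of the guesses in Friedman [90]. Imposing commitments of increasing complexity while building a filter goes back to Simpson [74], and the ordering $\prec$ is forced as in Hechler [74].

Let $M$ be as in Theorem 1. The first two corollaries strengthen applications in Friedman [94] and Harrington [77], respectively.

**Corollary 1.** *If $M$ has an inaccessible, then for every $\kappa\in M$ some outer model of $M$ has the Perfect Set Property for $\boldsymbol\Sigma^1_2$ sets and a $\Pi^1_2$ well-ordering of length $\kappa$ which is the same in all further outer models.*

*Proof.* Over $M(X)$, Lévy collapse an $M$-inaccessible to $\omega_1$. Then $\omega_1^{L[r]}<\omega_1$ for all reals $r$. Use $(X,\prec)$. ⊣

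**Corollary 2.** *Let $\kappa$ be an infinite cardinal of $M$. Some outer model with the same cofinalities satisfies $\mathrm{MA}+2^{\aleph_0}=\kappa^+$, and in it every set of fewer than $2^{\aleph_0}$ reals has a $\boldsymbol\Pi^1_2$ definition which defines that same set in all further outer models.*

*Proof.* Force $\mathrm{MA}+2^{\aleph_0}=\kappa^+$ over $M(X)$ in the usual way. By MA, every subset of a set of at most $\kappa$ reals is relatively $G_\delta$, so every real-valued function on such a set extends to a Borel function. Given $A$ and an injection $f:A\to X$, take Borel $g\supseteq f$, $h\supseteq f^{-1}$ and $B$ with $B\cap X=f[A]$. In any outer model, $x\in A$ iff $\varphi(g(x))$, $g(x)\in B$ and $h(g(x))=x$. ⊣

**Corollary 3.** *If a real parameter is allowed in $\varphi$, then for every countable transitive model of $\mathrm{ZFC}+\mathrm{GCH}$ and each of its ordinals $\kappa>0$ there is an outer model of ZFC with the same cofinalities, containing a set $X$ of $\prec$-type $\kappa$ which $\varphi$ defines in all further outer models.*

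## The Proof.

We write $L$ for $M$. Cardinals are those of $L$ unless another model is named, and successor and limit cardinals are understood to be uncountable. "For almost all $\beta<\lambda$" means for all sufficiently large successor cardinals $\beta$ of $L_\lambda$. Put $0^+=\omega$. The *levels* of $L_\eta$ are $0$ and the infinite cardinals of $L_\eta$ which have a successor in $L_\eta$. An ordinal $\theta$ is *$n$-correct* if $L_\theta\prec_{\Sigma_n}L$. $\mathrm{ZF}^-$ is ZF without Power Set, formulated with Collection.

### Strings and systems

For $\theta$ a limit ordinal, $\omega\le\mu\le\theta$ and $x\in L_\theta$, let $\mathrm{Hull}^\theta(\mu,x)$ be the Skolem hull of $\mu\cup\{x\}$ in $L_\theta$, and let
$$\mathrm{Th}^\theta(\mu,x)=\{(\chi,\vec\xi\,):\vec\xi\in\mu^{<\omega},\ L_\theta\models\chi(x,\vec\xi\,)\}.$$
Such a set $z$ is a *$\mu$-theory*. It determines the transitive collapse $(L_{\bar\theta},\bar x)$ of the hull, and we put $\mathrm{ht}\,z=\bar\theta$. For infinite $\beta\le\mu$, $z|\beta$ is the part of $z$ with parameters below $\beta$. For an $\omega$-theory $z$ and finite $d$, $z|d$ is the part of $z$ among the first $d$ pairs in a fixed recursive list. We use two simple facts.

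**(1)** If a transitive model of $\mathrm{ZF}^-$ of height $\eta$ contains a $\mu$-theory $z$, then $\mathrm{ht}\,z<\eta$, and $L_\eta$ contains a map of $\mu$ onto $\mathrm{ht}\,z$.

**(2)** Let $\lambda<\theta$ be a limit cardinal and $L_\theta=\mathrm{Hull}^\theta(\lambda,x)$. If $g\in L_\theta$ and $g(\beta)<\beta^+$ for successor cardinals $\beta<\lambda$, then $g(\beta)<\mathrm{ht}\,\mathrm{Th}^\theta(\beta,x)$ for almost all $\beta<\lambda$.

For (1), collapse the term model. For (2), note that for almost all $\beta$ the hull of $\beta\cup\{x\}$ contains $g$ and $\beta$, and has transitive intersection with $\beta^+$.

For infinite $\mu$, a *$\mu$-block* is a $\mu$-theory $z$ whose collapsed structure has the form $(L_{\bar\theta},\langle i,T,x\rangle)$, where $\mu$ is a level of $L_{\bar\theta}$ and $T$ is a function defined at $\mu$. Its *label* is $i$, its *table* is $T(\mu)$, and $d(z)=(\mu^+)^{L_{\bar\theta}}$. A *$0$-block* is a pair $z$ consisting of an integer $d(z)$ and a hereditarily finite table.

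A *$\mu$-string* $s$ is a sequence of $\mu$-blocks indexed by ordinals, called its *positions*, such that $\zeta<d(s(\zeta))$ for each position $\zeta$. The first position is $\mu$. The position after $\zeta$ is $\mathrm{ht}\,s(\zeta)$, or $\zeta+1$ if $\mu=0$, and suprema are taken at limits. The *length* $|s|$ is the first position not yet filled, and $s\restriction\xi$ is the restriction to positions below $\xi$. In forming $L_\eta[s]$ for infinite $\mu$ we identify $s$ with $\{(\zeta,v):v\in s(\zeta)\}$.

For $\zeta\ge\mu\ge\omega$, let $\rho=\rho(\mu,\zeta)$ be the least ordinal above $\zeta$ such that $L_\rho\models\mathrm{ZF}^-+$ "$\mu$ is the largest cardinal", if there is one. The *key* of $\zeta$ is $y(\mu,\zeta)=\mathrm{Th}^\rho(\mu,\zeta)$. By minimality $L_\rho=\mathrm{Hull}^\rho(\mu,\zeta)$, so distinct $\zeta$ have distinct keys. If $\mu$ is a level of $L_\eta$ and $\xi=(\mu^+)^{L_\eta}$, then $\rho(\mu,\zeta)<\xi$ for $\zeta<\xi$, whereas $\rho(\mu,\xi)>\eta$ if it is defined.

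Let $s$ be a $\nu$-string. There are two kinds of coding.

*Successor coding, $\nu=\mu^+$.* A $\mu$-block $z$ *obeys* a position $\zeta$ of $s$ if its table is a function sending $y(\nu,\zeta)|d(z)$ to $s(\zeta)|d(z)$. A $\mu$-string *codes* $s$ if each position of $s$ is obeyed by all its sufficiently late blocks.

*Limit coding, $\nu$ a limit cardinal.* Strings $s_\beta$, $\beta<\nu$, *code* $s$ if for each position $\zeta$ of $s$ and almost all $\beta<\nu$, the first block of $s_\beta$ of height greater than $\mathrm{ht}(y(\nu,\zeta)|\beta)$ is $s(\zeta)|\beta$.

An *$\eta$-system above $\mu$* assigns to each level $\beta\ge\mu$ of $L_\eta$ a $\beta$-string of length $(\beta^+)^{L_\eta}$, so that every string but the first is coded by the earlier ones. Cardinal notions here are those of $L_\eta$. We allow $\eta=\mathrm{ORD}$, and the strings need not be constructible.

**Lemma 1.** *Let $N$ be a transitive model of $\mathrm{ZF}^-$ of height $\eta$, let $\mu<\nu$ be levels of $L_\eta$, and put $\xi=(\nu^+)^{L_\eta}$. Suppose that $\langle s_\beta:\mu\le\beta<\nu\rangle$ meets the requirements on an $\eta$-system below $\nu$ and codes a $\nu$-string $s$ of length at least $\xi$. If $s_\mu\in N$, then $s\restriction\xi$ has length $\xi$, belongs to $N$, and is uniformly definable there from $s_\mu$ and $\nu$. In particular an $\eta$-system with first string in $N$ is uniformly definable over $N$ from that string.*

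*Proof.* By induction and Replacement, $\langle s_\beta:\mu\le\beta<\nu\rangle\in N$. Let $\zeta<\xi$ be a position of $s$. Its key is in $L_\eta$. If $\nu=\beta^+$, the ordinals $d(z)$ for $z$ in $s_\beta$ tend to $\nu$, so $s(\zeta)$ is the eventual union of the values which their tables assign to the restrictions of the key. If $\nu$ is a limit, $s(\zeta)$ is the eventual union of the blocks specified by the limit coding. Thus $N$ can compute $s(\zeta)$, and by (1) the next position is below $\xi$. Now use recursion in $N$. ⊣

### The formula

Fix an absolutely defined map $v$ from the ordinals onto the finite sets of ordinals, taking each value unboundedly often. Let $C_n(\alpha)=\{\beta<\alpha:L_\beta\prec_{\Sigma_n}L_\alpha\}$. Call $\alpha$ *tagged* if for some $n\ge1$:

- $C_n(\alpha)$ is unbounded in $\alpha$;
- $C_{n+1}(\alpha)$ has a largest element $\sigma$;
- $\tau=\mathrm{otp}(C_n(\alpha)\setminus\sigma)$ is less than $\alpha$.

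This $n$ is unique. The *tag* of $\alpha$ is $v(a)$, where $\omega^a\le\tau<\omega^{a+1}$. Note that a cofinal map $\tau\to\alpha$ is definable over $L_\alpha$. We say that $\alpha$ *admits* $i$ if $\alpha$ is tagged, $i<\alpha$, and $i$ is not in the tag of $\alpha$.

**Lemma 2.** *Given $n\ge2$, a regular $\nu$, a finite set of ordinals $u$ and a set $w$, there are consecutive $n$-correct ordinals $\langle\theta_j:j\le\nu\rangle$ such that $\nu,w\in L_{\theta_0}$ and $\theta_\delta$ has tag $u$ for each limit $\delta\le\nu$.*

*Proof.* Take $a>\nu$ with $v(a)=u$, and an $(n+1)$-correct $\sigma$ with $a,w\in L_\sigma$. Let $\langle\sigma_\xi\rangle$ enumerate the $n$-correct ordinals from $\sigma$ on, and put $\theta_j=\sigma_{\omega^a+j}$. For limit $\delta$, $C_n(\theta_\delta)$ is the set of $n$-correct ordinals below $\theta_\delta$, and $\sigma\in C_{n+1}(\theta_\delta)$. For each $\xi<\omega^a+\delta$, the existence of an increasing $(\xi+1)$-sequence of $n$-correct ordinals starting at $\sigma$ is a $\Sigma_{n+1}$ fact in $L_{\theta_\delta}$, and $\xi<\sigma$. So an element of $C_{n+1}(\theta_\delta)$ above $\sigma$ would exceed all these $\sigma_\xi$, which is impossible. Hence $\tau=\omega^a+\delta$. ⊣

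Strings $s_\beta$ *cover* a limit cardinal $\alpha$ if there is an $\alpha$-theory $z$ with $\mathrm{ht}\,z>\alpha$ such that $z|\beta$ is the first block of $s_\beta$ for almost all $\beta<\alpha$.

Let $1\le t<\omega$. A pair $(s,s')$ of $\eta$-systems above $\mu$ is *$t$-sound* if the following holds at each limit level $\alpha>\mu$ covered by neither system: for some $\gamma$, the first block of $s_\beta$ has label $\omega\gamma$ for almost all $\beta<\alpha$, and $\alpha$ admits both $\omega\gamma$ and $\omega\gamma+t$.

Let $a,a'$ be $\mu$-strings with $|a'|\le|a|$, let $\mu$ be a level of $L_\eta$, and suppose $\xi=(\mu^+)^{L_\eta}\le|a'|$. The pair $(a,a')$ *passes at $\eta$* (for $t$) if
$$L_\eta[a\restriction\xi,a'\restriction\xi]\models\mathrm{ZF}^-\ \Longrightarrow\ a\restriction\xi,\ a'\restriction\xi\text{ begin a $t$-sound pair of $\eta$-systems above }\mu .$$
It is *$t$-good* if it passes at all such $\eta$. By Lemma 1, the conclusion of this implication is a first-order property of the model in its hypothesis. (A theory witnessing covering is a union of first blocks, so it lies in that model.)

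Regard reals as functions from $\omega$ to the hereditarily finite sets. Let $\psi_t(r,r')$ say that $r,r'$ are $0$-strings of length $\omega$ forming a $t$-good pair. By Löwenheim-Skolem and condensation it suffices to check countable $\eta$. So $\psi_t$ is $\Pi^1_2$, uniformly in $t$.

Recursively list all triples $(a_m,b_m,v_m)$, with $a_m,b_m<\omega$ and $v_m$ hereditarily finite, so that $a_m\le m$. For a real $c$, viewed as a sequence of reals $\langle c_m:m<\omega\rangle$, put
$$t_m(c)=\begin{cases}2m+1&\text{if }c_{a_m}(b_m)=v_m,\\ 2m+2&\text{otherwise.}\end{cases}$$
The sequence $\langle t_m(c):m<\omega\rangle$ determines $c$. Define
$$\varphi(c)\iff\forall m\ \psi_{t_m(c)}(c_0,c_{m+1}),\qquad c\prec c'\iff d(c_0(k))<d(c'_0(k))\text{ for all large }k.$$

The next lemma is our form of David's trick.

**Lemma 3.** *Suppose that $L_\Omega$ has no largest cardinal and $(s,s')$ is a $t$-sound pair of $\Omega$-systems above $\mu$. Suppose that for each level $\beta>\mu$ of $L_\Omega$, $(s_\beta,s'_\beta)$ passes at every $\eta<\Omega$ with $(\beta^+)^{L_\eta}<(\beta^+)^{L_\Omega}$. Then $(s_\mu,s'_\mu)$ passes at every $\eta<\Omega$ with $(\mu^+)^{L_\eta}=(\mu^+)^{L_\Omega}$.*

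*Proof.* Assume $N=L_\eta[s_\mu,s'_\mu]\models\mathrm{ZF}^-$, and let $\nu>\mu$ be the cardinality of $\eta$ in $L_\Omega$. By condensation, $L_\eta$ and $L_\Omega$ have the same cardinals below $\nu$. If $\nu$ is not a level of $L_\eta$, restrict $s,s'$ to the levels of $L_\eta$.

Otherwise let $\xi=(\nu^+)^{L_\eta}$. By Lemma 1, $s_\nu\restriction\xi$ and $s'_\nu\restriction\xi$ belong to $N$, so the model of height $\eta$ constructed from them satisfies $\mathrm{ZF}^-$. By hypothesis they begin a $t$-sound pair of $\eta$-systems above $\nu$. Prefix to these the strings $s_\beta,s'_\beta$ for $\mu\le\beta<\nu$. ⊣

### The forcing

Work in $L$. The *indices* are the members of $I=\omega\cdot\kappa$. The index $\omega\gamma$ is the *head* of the indices $\omega\gamma+t$, $t<\omega$.

A *condition* $p$ consists of an integer $\ell(p)$ and, for each index $i$ and level $\mu$:

- a $\mu$-string $p_i(\mu)$ of length less than $\mu^+$;
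- a set $p^*_i(\mu)$ of fewer than $\mu^+$ positions of $p_i(\mu^+)$, called *promises*.

The index $i$ is *active* at $\mu$ if either of these is nonempty, and this happens for only set-many pairs $(i,\mu)$. We say that $p$ *exposes* a limit cardinal $\alpha$ at $i$ if $p_i(\beta)\ne\emptyset$ for unboundedly many $\beta<\alpha$, but these strings do not cover $\alpha$. We require:

**(P1)** Fewer than $\mu^+$ indices are active at $\mu$. The nonempty $0$-strings of heads have length $\ell(p)$. For each $i$ and inaccessible $\lambda$, the set $\{\mu<\lambda:p_i^*(\mu)\neq\emptyset\}$ is nonstationary.

**(P2)** For limit cardinals $\lambda$, the sequence $\langle p_i(\beta):\beta<\lambda\rangle$ codes $p_i(\lambda)$ and belongs to $L_{\rho(\lambda,|p_i(\lambda)|)}$.

**(P3)** If $\beta>i$ is infinite, all blocks of $p_i(\beta)$ have label $i$. If $p$ exposes $\alpha$ at $i$, then $\alpha$ admits $i$.

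**(P4)** For infinite $\mu$ and $t\ge1$, $|p_{\omega\gamma+t}(\mu)|\le|p_{\omega\gamma}(\mu)|$, and $(p_{\omega\gamma}(\mu),p_{\omega\gamma+t}(\mu))$ is $t$-good.

Put $q\le p$ if:

- $\ell(q)\ge\ell(p)$, and the strings and promise sets of $q$ extend those of $p$;
- each new block of $q_i(\mu)$ obeys each promise in $p^*_i(\mu)$;
- if $i<i'$ are heads with nonempty $0$-strings in $p$, then $d(q_i(0)(k))<d(q_{i'}(0)(k))$ for $\ell(p)\le k<\ell(q)$.

Write $q\le_\nu p$ if in addition $q$ and $p$ agree at all levels below $\nu$, counting $\ell$ as part of level $0$.

A single promise can always be added. Any $0$-string can be lengthened, together with those of the relevant heads, by choosing the numbers $d$ large enough to separate the finitely many promised keys.

By (P2) and (2), for each limit cardinal $\lambda$,
$$|p_i(\beta)|<\mathrm{ht}\big(y(\lambda,|p_i(\lambda)|)\,|\,\beta\big)\quad\text{for almost all }\beta<\lambda. \tag{3}$$
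So the lower strings code no proper extension of $p_i(\lambda)$. Consequently *at most one $\lambda$-string satisfies* (P2) *relative to given lower strings*.

Let $u$ be a finite set of ordinals containing no head, and $E$ a definable class. Then $P(u,E)$ consists of the conditions in which no member of $u$ is active and every cardinal exposed at index $0$ lies in $E$. Write $p\setminus u$ for the result of erasing the components $p_i$, $i\in u$. It is a condition, and:

**(4)** If $q\le p\setminus u$ has no active index in $u$, then restoring the components $p_i$, $i\in u$, to $q$ gives a condition below $p$.

Indeed, (P4) for a restored index involves only the part of its head already present in $p$.

Fix $n^*\ge2$ large enough that the notions above, apart from $E$, are absolute to $\Sigma_{n^*}$-elementary submodels of $L$.

**Lemma 4.** *Let $H\prec_{\Sigma_{n^*}}L$ contain $\kappa$ and a condition $p$. Let $\mu\subseteq H$ be an infinite cardinal such that $H$ contains an ordinal $\ge\mu$, and let $\pi$ collapse $H$. Then $\mu$ is a level of the collapse, and:*

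(a) *If $p_i(\beta)\ne\emptyset$ for some $\beta\le\mu$, then $i\in H$.*

(b) *For $i\in H$ and levels $\beta\le\mu$, $\pi(p_i)(\beta)=p_i(\beta)$.*

(c) *If $\mu\notin H$, then $p_i^*(\mu)=\emptyset$ for $i\in H$.*

*Proof.* The least ordinal $\mu'\ge\mu$ in $H$ is a cardinal, and $\pi(\mu')=\mu$. For levels $\beta\le\mu$ in $H$, both the set of indices active at $\beta$ and the transitive closure of $p_i(\beta)$ have size at most $\mu$. This gives (a) and (b) for such $\beta$.

Suppose $\mu\notin H$. Then $\mu$ is a limit cardinal, and $\mu'$ is inaccessible since $H\cap\mu'=\mu$. By (P2), if $p_i(\mu)\neq\emptyset$ then some lower string is nonempty, giving (a). Both $p_i(\mu)$ and $\pi(p_i(\mu'))$ satisfy (P2) relative to $\langle p_i(\beta):\beta<\mu\rangle$, giving (b). Finally $\mu$ belongs to every club subset of $\mu'$ in $H$, so (P1) gives (c). ⊣

We now describe a way to extend all strings at once. Let $p\in P(u,E)$ and let $\nu$ be $\omega$ or a successor cardinal. Let $\Theta\ge\nu$ be a successor cardinal with $p,\kappa\in L_\Theta$, let $\theta>\Theta$ be $n^*$-correct, and let $x\in L_\theta$ be a tuple from which $p,\kappa,\Theta$ are definable in $L_\theta$. For infinite cardinals $\mu\le\Theta$ put
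$$H(\mu)=\mathrm{Hull}^\theta(\mu,x),\qquad T_i(\mu)=\{(y(\mu^+,\zeta),\,p_i(\mu^+)(\zeta)):\zeta\in p_i^*(\mu)\},$$
and let $z_i=\mathrm{Th}^\theta(\Theta,\langle i,T_i,x\rangle)$.

The *block extension* $q$ of $p$ determined by $\nu,\Theta,\theta,x$ is obtained as follows. For each cardinal $\mu\in[\nu,\Theta]$ and each $i\in(H(\mu)\cap I)\setminus u$, append $z_i|\mu$ to $p_i(\mu)$. If moreover $\mu\in H(\mu)$, add to $p_i^*(\mu)$ all positions of $p_i(\mu^+)$ which lie in $H(\mu)$.

**Lemma 5.** *$q\in P(u,E)$ and $q\le_\nu p$. Whatever $q$ exposes at an index is already exposed there by $p$.*

*Proof.* Take $\mu,i$ as in the definition, and let $\pi:H(\mu)\to L_{\bar\theta}$ be the collapse. The hull defining $z_i|\mu$ is $H(\mu)$, so $z_i|\mu$ is a $\mu$-block of height $\bar\theta$, with label $i$ if $i<\mu$. By Lemma 4(b), $|p_i(\mu)|<d=(\mu^+)^{L_{\bar\theta}}$, so $q_i(\mu)$ is a string.

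If $\mu\in H(\mu)$, then $p_i^*(\mu)\subseteq H(\mu)$, and $\pi$ sends each promised key and block to its restriction to $d$. So the table $\pi(T_i(\mu))$ obeys the promises. If $\mu\notin H(\mu)$ there are no promises, by Lemma 4(c).

(P1) holds because $H(\mu)$ has size $\mu$, and because for inaccessible $\lambda\le\Theta$ there is a club of $\mu<\lambda$ with $H(\mu)\cap\lambda=\mu$.

For (P2), the only case to check is $\nu<\lambda<\Theta$ with $i\in H(\lambda)\setminus u$. Then $i\in H(\beta)$ for all large $\beta<\lambda$. Old positions remain coded. Let $\zeta=|p_i(\lambda)|$ be the new position, and $g(\beta)=\mathrm{ht}(y(\lambda,\zeta)|\beta)$. The function $g$ belongs to the collapse of $H(\lambda)$. So (3) and (2) give
$$|p_i(\beta)|<g(\beta)<\mathrm{ht}(z_i|\beta)\quad\text{for almost all }\beta<\lambda.$$
Thus $z_i|\lambda$ is coded at $\zeta$. The new sequence of lower strings is computed from the old sequence, $z_i|\lambda$ and an ordinal below $\lambda$. Hence it belongs to $L_{\rho(\lambda,|q_i(\lambda)|)}$.

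For (P3), suppose that $q_i(\beta)\neq\emptyset$ for unboundedly many $\beta<\alpha$. If this is false of $p$, then $z_i|\alpha$ witnesses that $\alpha$ is covered. If it is true of $p$, then either $p$ exposes $\alpha$, or $p$ covers $\alpha$ and so does $q$.

For (P4), an index lies in $H(\mu)$ iff its head does, and they then receive the same length. Suppose $|p_i(\mu)|<\xi\le|q_i(\mu)|$ and $\xi=(\mu^+)^{L_\eta}$. A model of $\mathrm{ZF}^-$ of height $\eta$ containing $q_i(\mu)\restriction\xi$ would contain the new block, so (1) would give $|q_i(\mu)|<\xi$. Hence the new instances of goodness are vacuous. ⊣

### Fusion

Call $(u,E)$ *acceptable* if, for some $n$, $E$ contains every $n$-correct ordinal with tag $u$. Fix an acceptable pair, $Q=P(u,E)$, $p\in Q$ and a regular $\nu$. For $j<\nu$ put $\nu_j=\aleph_{j+1}$ if $\nu$ is inaccessible, and $\nu_j=\nu$ otherwise.

A *strategy* is a definable operation $O$ which, given the history $h_j$ defined below, returns a condition $p'_j\le_{\nu_j}p_j$ in $Q$. Fix one, and let $w$ list $p,\kappa,u,\nu$ and the parameters of $E$ and $O$. Take any $n\ge n^*$ large enough to witness acceptability and to make $O$ absolute to $n$-correct models. Take $\langle\theta_j:j\le\nu\rangle$ from Lemma 2.

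Put $p_0=p$. Given $p_j$, let
$$h_j=\big\langle\langle\theta_k,p_k\rangle_{k\le j},\langle x_k\rangle_{k<j}\big\rangle,\qquad p_j'=O(h_j),\qquad x_j=\langle h_j,p'_j,\Theta_j,w\rangle,$$
where $\Theta_j$ is the least successor cardinal above $\theta_j$ with $p'_j\in L_{\Theta_j}$. By correctness $\Theta_j<\theta_{j+1}$. Let $p_{j+1}$ be the block extension of $p'_j$ determined by $\nu_j,\Theta_j,\theta_{j+1},x_j$, and write $H_j(\mu)$ for the hulls used. At limits take unions of strings and of promise sets.

**Lemma 6.** *For each limit $\delta\le\nu$, $p_\delta$ belongs to $Q$ and extends all $p_j$, $j<\delta$.*

*Proof.* We use induction on $\delta$. Write $q=p_\delta$ and $\mu^*=\sup_{j<\delta}\nu_j$, so that $\delta\le\mu^*$. At and below any given level less than $\mu^*$ the construction is eventually constant. From $\theta_\delta$ on, $q$ is empty. The size bounds are clear, as is $q\le p_j$ once $q$ is known to be a condition.

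The nonstationarity clause at an inaccessible $\lambda>\delta$ follows by taking a union of $\delta$ nonstationary sets. For $\lambda<\mu^*$ it follows from eventual constancy. The remaining case is $\lambda=\delta=\mu^*$. There we take a diagonal union, since the promises at $\mu=\aleph_\mu$ change only at stages $j<\mu$.

Now fix a cardinal $\mu\in[\mu^*,\theta_\delta)$. For large $j<\delta$ the hulls $H_j(\mu)$ increase, because $j<\mu$ and $x_j$ records the history. Their union $H$ is $\Sigma_n$-elementary in $L$ and contains all $\theta_j,p_j,x_j$ for $j<\delta$. Let $\pi:H\to L_{\bar\theta}$ be its collapse.

The ordinals $\pi(\theta_j)$ enumerate the $n$-correct ordinals of $L_{\bar\theta}$ from $\pi(\theta_0)$ on. Also $x_j$ is uniformly definable over $L_{\theta_{j+1}}$ from $j,\theta_0,w$, and $\pi(j)=j$. Therefore:

**(5)** $\langle\pi(p_j):j<\delta\rangle$ is definable over $L_{\bar\theta}$.

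For $i\notin H$, the strings of $q_i$ at levels $\le\mu$ are empty, by Lemma 4(a). For $i\in(H\cap I)\setminus u$ and cardinals $\beta\ge\mu$ of $L_{\bar\theta}$, put $\bar s_{i,\beta}=\bigcup_{j<\delta}\pi((p_j)_i)(\beta)$. We claim:

**(6)** These strings form a $\bar\theta$-system above $\mu$, with first string $q_i(\mu)$.

The first string is as stated by Lemma 4(b). Let $\beta=\pi(\beta')$. For large $j$ we have $i,\beta'\in H_j(\mu)\subseteq H_j(\beta')$, and any given element of $H$ also lies in $H_j(\beta')$ for large $j$. So stage $j$ lengthens the string at $\beta'$ past any given ordinal in $H\cap\beta'^+$. It also promises any given position, lying in $H$, of an earlier string at $\beta'^+$. By elementarity, $\bar s_{i,\beta}$ has full length and codes the next string. Limit coding is inherited from (P2) for the $\pi(p_j)$. This proves (6). In particular $|q_i(\mu)|=\xi$, where $\xi=(\mu^+)^{L_{\bar\theta}}$.

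*(P2).* The coding clause is inherited from the $p_j$. Suppose that $\mu$ above is a limit cardinal. By (5) and Lemma 4(b), $\langle q_i(\beta):\beta<\mu\rangle$ is definable over $L_{\bar\theta}$, and $\bar\theta<\rho(\mu,\xi)$. At $\theta_\delta$ the sequence of lower strings is definable over $L_{\theta_\delta}$, which suffices. The same holds at larger limit cardinals.

*(P3) and membership in $Q$.* Labels are inherited. Suppose $q$ exposes $\alpha\in[\mu^*,\theta_\delta)$ at $i$. By Lemma 4(a), $i\in H_j(\alpha)$ for large $j$, so some $p_j$ has a nonempty string at $(i,\alpha)$. By (P2) it has nonempty strings unboundedly below $\alpha$. They do not cover $\alpha$, so $p_j$ exposes $\alpha$. Thus the only newly exposed cardinal can be $\theta_\delta$. It is $n$-correct with tag $u$, so it admits every index outside $u$ and lies in $E$.

*(P4).* Let $i=\omega\gamma+t\in(H\cap I)\setminus u$ with $t\ge1$. Both $q_i(\mu)$ and $q_{\omega\gamma}(\mu)$ have length $\xi$. The only new instances of goodness are at $\eta$ with $(\mu^+)^{L_\eta}=\xi$, and we may assume $L_\eta\models\mathrm{ZF}^-$. By (5), the lengths $|(p_j)_i(\mu)|$ form a cofinal $\delta$-sequence in $\xi$ definable over $L_{\bar\theta}$. As $\delta\le\mu$, this forces $\eta<\bar\theta$.

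Apply Lemma 3 to the systems (6) for $\omega\gamma$ and $i$. They are $t$-sound: a limit level above $\mu$ covered by neither is exposed at both collapsed indices by some $\pi(p_j)$, and (P3) applies in $L_{\bar\theta}$. The other hypothesis of Lemma 3 is (P4) for the $\pi(p_j)$. So the pair passes at $\eta$. ⊣

**Lemma 7.** *Let $Q=P(u,E)$ with $(u,E)$ acceptable, and let $p\in Q$.*

(a) *Let $\nu$ be $\omega$ or a successor cardinal, and let $\langle D_a:a\in L\rangle$ be a definable family of dense classes. For all large $n$ there are $q\le_\nu p$, an $n$-correct $\alpha$ with tag $u$, and $H\subseteq L_\alpha$ of size $\nu$, such that $\nu\subseteq H$, $H\cap\alpha$ is cofinal in $\alpha$, and $D_a\cap H$ is predense below $q$ for each $a\in H$.*

(b) *For any regular $\nu$ and definable sequence $\langle D_j:j<\nu\rangle$ of dense classes, there is $q\le p$ below which each $D_j$ has a predense subset of size at most $\nu$.*

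*Proof.* (a) The *stem* of a condition $r$ on $S\subseteq I$ consists of $\ell(r)$ and, for $i\in S$, the strings $r_i(\mu)$ with $\mu<\nu$ and the sets $r^*_i(\mu)$ with $\mu^+<\nu$. If $S$ has size at most $\nu$, there are at most $\nu$ stems on $S$, by (P1) and GCH.

Use the following strategy. At stage $j=\langle k,\xi\rangle+1$ (Gödel pairing), look at the $\xi$-th element of $H_k(\nu)$ in its least enumeration of length $\nu$. Suppose it is a triple $(a,S,\sigma)$, and some $r'\le p_j$ in $D_a$ has stem $\sigma$ on $S$. Take the least such $r'$, and let $p'_j$ agree with $p_j$ below $\nu$ and with $r'$ from $\nu$ on. This is in $Q$, since (P2) and exposure at limit cardinals above $\nu$ are unaffected by changes below $\nu$. In all other cases let $p'_j=p_j$.

Put $q=p_\nu$, $\alpha=\theta_\nu$ and $H=\bigcup_{j<\nu}H_j(\nu)$. Let $a\in H$ and let $r\le q$ belong to $D_a$. We find a member of $D_a\cap H$ compatible with $r$.

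Fewer than $\nu$ indices are active in $r$ below $\nu$. So those in $H$ all lie in some $S=H_k(\nu)\cap I$. This $S$ belongs to $H$, and so does every stem on $S$, in particular the stem $\sigma$ of $r$. At a stage $j$ where $(a,S,\sigma)$ is considered, $r$ is a candidate. So some $r'$ is chosen, and $r'\in H$ for $n$ large. All indices active in $r'$ below $\nu$ are in $H$.

Define a common extension of $r$ and $r'$. From $\nu$ on, use $r$, which extends $r'$ there. Below $\nu$:

- for $i\notin H$ use $r$, as $r'$ is inactive;
- for $i\in H\setminus S$ use $r'$, as $r$ is inactive;
- for $i\in S$ use the common stem, and take the union of the two promise sets at the level whose successor is $\nu$.

An index and its head fall under the same case, so (P4) holds. The other requirements are inherited from $r$ and $r'$.

(b) If $\nu$ is not inaccessible, use (a). Otherwise apply Lemma 6 to the strategy which returns the least $p'_j\le_{\nu_j}p_j$ below which $D_j$ has a predense subset of size at most $\nu_j$. Such a condition exists by (a). ⊣

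A class forcing is *pretame* if, for every condition $p$ and definable set-indexed family of dense classes, there are $q\le p$ and a family of subsets of these classes, each predense below $q$. A definable pretame forcing over $M$ has a definable forcing relation for each formula, satisfies the truth lemma, and preserves $\mathrm{ZF}^-$ (Friedman [00], Chapter 2; Holy-Krapf-Schlicht [18], Theorems 2.4 and 3.1).

**Lemma 8.** *Let $G$ be generic for $P(u,E)$, with $(u,E)$ acceptable. For $i\in I\setminus u$ put $s_{i,\mu}=\bigcup_{p\in G}p_i(\mu)$ and $r_i=s_{i,0}$.*

(a) *$M[G]\models\mathrm{ZF}^-$, cofinalities are preserved, and $L[A]\models\mathrm{ZFC}$ for every set of ordinals $A\in M[G]$.*

(b) *The strings $s_{i,\mu}$ form an $\mathrm{ORD}$-system above $0$. For $t\ge1$ and $\omega\gamma+t\in I\setminus u$, $\psi_t(r_{\omega\gamma},r_{\omega\gamma+t})$ holds. For heads $i<i'$, $d(r_i(k))<d(r_{i'}(k))$ for all large $k$.*

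(c) *The class $C$ of limit cardinals not covered by the system of $r_0$ is closed and unbounded.*

*Proof.* (a) Lemma 7(b) gives pretameness. It also shows that for regular $\nu$, any $\nu$-sequence of ordinals in $M[G]$ is covered by a set of size $\nu$ in $M$. So cofinalities are preserved. As there are arbitrarily large cardinals, condensation gives Power Set in $L[A]$.

(b) Block extensions with $i,\mu,\zeta$ included in $x$ show that $s_{i,\mu}$ has length $\mu^+$ for infinite $\mu$. The $0$-strings become infinite and every position is eventually promised. With (P2), this shows that we have a system. The pair of systems for $\omega\gamma$ and $\omega\gamma+t$ is $t$-sound by (P3), as in Lemma 6. Now (P4) and Lemma 3, with $\mu=0$, give $\psi_t$. The last assertion follows from the definition of $\le$.

(c) If $z$ witnesses that $\alpha$ is covered, then $z|\alpha'$ witnesses that $\alpha'$ is covered, for all sufficiently large limit cardinals $\alpha'<\alpha$. So $C$ is closed.

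For unboundedness, apply Lemma 6 below any condition, with $\nu=\omega$, the trivial strategy and $\theta_0$ as large as desired. At index $0$, the first blocks at cardinals in $(\Theta_{j-1},\Theta_j]$ are added at stage $j$. Their restrictions to $\omega$ determine $j$, since $x_j$ does. So these first blocks are not restrictions of a single theory, and $p_\omega$ forces $\theta_\omega\in C$. ⊣

### The set $X$

For $\gamma<\kappa$ define $c^\gamma$ by the recursion
$$c^\gamma_0=r_{\omega\gamma},\qquad c^\gamma_{m+1}=r_{\omega\gamma+t_m(c^\gamma)}.$$
This is legitimate since $a_m\le m$. Let $X=\{c^\gamma:\gamma<\kappa\}$, and let $K$ be the set of indices used in these recursions.

Thus $K$ contains every head, and exactly one of $\omega\gamma+2m+1$, $\omega\gamma+2m+2$ for each $\gamma<\kappa$ and $m$. Whether $i\in K$ is settled by finitely many values of the reals, and $X$ depends only on $\langle r_i:i\in K\rangle$. By Lemma 8(b), each $c^\gamma$ satisfies $\varphi$, and $\gamma\mapsto c^\gamma$ is an isomorphism of $\kappa$ with $(X,\prec)$. So $M(X)=L[A]$ for a set of ordinals $A$ coding $\langle c^\gamma:\gamma<\kappa\rangle$.

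**Lemma 9.** *Let $W$ be an outer model of $M(X)$. Suppose that for every ordinal $i\notin K$, every closed unbounded class definable in $W$ contains an ordinal whose tag contains $i$. Then $\varphi$ defines $X$ in $W$.*

*Proof.* The members of $X$ still satisfy $\varphi$, since passing at a given $\eta$ is absolute and $W$ has no new ordinals.

Suppose $W\models\varphi(c)$, and fix $m$. Apply $\psi_{t_m(c)}(c_0,c_{m+1})$ at the uncountable regular cardinals $\eta$ of $L[c]$. By Lemma 1 the resulting systems cohere. They form a $t_m(c)$-sound pair of ORD-systems definable in $L[c]$. Let $b(\beta),b'(\beta)$ be their first blocks at $\beta$. By reflection there is a closed unbounded class $D_m$ of limit cardinals $\alpha$ with
$$(L_\alpha,\in,b\restriction\alpha,b'\restriction\alpha)\prec_{\Sigma_k}(L,\in,b,b'),$$
where $k$ is a fixed integer large enough for what follows.

We claim that no tagged $\alpha\in D_m$ is covered by either system. Suppose that $z$ witnesses covering by the first; the other case is the same. There is a cofinal $f:\tau\to\alpha$ with $\tau<\alpha$, definable over $L_\alpha$. It belongs to $L_{\mathrm{ht}\,z}$, so it is defined there from the distinguished point and some $\vec\xi\in\alpha^{<\omega}$. Hence for a suitable formula $\chi$,
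$$f(j)=\zeta\iff(\chi,\vec\xi^{\,\frown}\langle j,\zeta\rangle)\in b(\beta)\text{ for almost all }\beta<\alpha .$$
This defines $f$ over $(L_\alpha,\in,b\restriction\alpha)$ by a formula independent of $\alpha$, with parameters. It contradicts the corresponding instance of Replacement, which reflects to $\alpha$.

By hypothesis $D_m$ has a tagged member $\alpha$. By soundness, $b(\beta)$ has a fixed label $\omega\gamma$ for almost all $\beta<\alpha$. By elementarity it has this label for all sufficiently large successor cardinals $\beta$. So $\gamma$ depends only on $c_0$, and every tagged member of $D_m$ admits $\omega\gamma$ and $\omega\gamma+t_m(c)$. By hypothesis both ordinals must belong to $K$. Hence $\gamma<\kappa$ and $t_m(c)=t_m(c^\gamma)$. As $m$ was arbitrary, $c=c^\gamma$. ⊣

*Proof of Theorem 2.* Let $G$ be generic for $P=P(\emptyset,\mathrm{ORD})$. Lemma 8 gives (a).

To see that $M[G]\models\mathrm{ZFC}$, we check that $G$ consists of the conditions $p$ whose strings are initial segments of the generic strings and whose requirements on new blocks those strings fulfil. Given such a $p$, densely many $q$ have all strings at least as long as those of $p$ and $\ell(q)\ge\ell(p)$. (Include $p$ in the tuple $x$ of a block extension, apply Lemma 4, and then extend level $0$.) We may also add to $q$ those promises of $p$ which are positions of its strings. Any such $q$ in $G$ extends $p$. So $G$ is definable in $L[\langle r_i:i\in I\rangle]$, and this model of ZFC is $M[G]$.

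Let $i\notin K$. By (4), $G'=\{p\setminus\{i\}:p\in G\}$ is generic for $P(\{i\},\mathrm{ORD})$, and $M(X)$ is a definable inner model of $M[G']$. Suppose a condition $p$ of this forcing forces that a definable class $\dot D$ is closed and unbounded. Apply Lemma 7(a) with $\nu=\omega$ to the classes of conditions which force a specific ordinal above $a$ into $\dot D$ or are incompatible with $p$. For large $n$, the resulting $q$ forces $\dot D\cap\alpha$ to be unbounded in $\alpha$. So it forces $\alpha\in\dot D$, and $\alpha$ has tag $\{i\}$.

Finally, a closed unbounded class definable in a set-generic extension of $M(X)$ contains one definable in $M(X)$: take the ordinals forced into it by a suitable condition. So Lemma 9 applies. ⊣

*Proof of Theorem 1.* Enumerate the ordinals of $M$ externally as $i_0,i_1,\dots$. We build:

- acceptable pairs $(u_l,E_l)$, with $u_l$ increasing and $E_l$ decreasing;
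- integers $n_l$ and $k_l$;
- a descending sequence of conditions $p^l\in P(\emptyset,E_l)$, whose $0$-strings ensure $u_l\cap K=\emptyset$.

Start with $u_0=\emptyset$, $E_0=\mathrm{ORD}$, $k_0=n^*$ and the trivial condition. Put $Q_l=P(u_l,E_l)$.

For a given sentence, the proof of the truth lemma uses only dense classes of bounded quantifier complexity, with parameters. So once $Q_l$ is defined we can choose $n_l$ such that $Q_l$ and its order are $\Sigma_{n_l}$, and any filter on $Q_l$ meeting all $\Sigma_{n_l}$ dense classes has these properties:

- parts (b) and (c) of Lemma 8 hold;
- its extension preserves regular cardinals, and satisfies enough of $\mathrm{ZF}^-$ to carry out the recursion defining $X$ and to construct the models $L[A]$;
- in its extension, every $L[A]$ satisfies the first $l$ axioms of ZFC.

By bookkeeping, each $\Sigma_{n_e}$ dense class of each $Q_e$ is presented at some stage $l\ge e$. Stage $l$ has three steps.

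*Step 1.* Let $D\subseteq Q_e$ be the class presented. Take a block extension $p$ of $p^l$ in $P(\emptyset,E_l)$, with $\nu=\omega$ and $\Theta$ so large that the parameters of $D$ and $Q_e$ lie in $L_\Theta$. Choose $q\in D$ below $p\setminus u_e$. If $e<l$, choose $q$ in $L_\theta$, where $\theta$ is the least $k_{e+1}$-correct ordinal above $\Theta$. This is possible because $p\in L_\theta$ and, by Step 3 of stage $e$, $k_{e+1}>n_e$. Restore the components in $u_e$ by (4).

The result lies in $P(\emptyset,E_l)$. This is clear if $e=l$, so let $e<l$ and suppose $q$ exposes $\alpha$ at index $0$. If $\alpha<\Theta$, then $p$ exposes $\alpha$, since $p$ already has first blocks at index $0$ at all infinite cardinals up to $\Theta$. Otherwise $\Theta<\alpha<\theta$. Then $\alpha\in E_e$ and $\alpha$ is not $k_{e+1}$-correct. So the restrictions imposed in Step 3 of stages $e,\dots,l-1$ are vacuous at $\alpha$, and $\alpha\in E_l$.

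*Step 2.* Extend the $0$-strings to settle whether $i_l\in K$, and call the result $p^{l+1}$. Put $u_{l+1}=u_l$ if $i_l\in K$, and $u_{l+1}=u_l\cup\{i_l\}$ otherwise.

*Step 3.* Choose $k_{l+1}>k_l,n_l$, and $\beta_l$ with $p^{l+1}\in L_{\beta_l}$. Obtain $E_{l+1}$ by removing from $E_l$ every $k_{l+1}$-correct $\alpha>\beta_l$ which does not have a tag including $u_{l+1}$. Then $(u_{l+1},E_{l+1})$ is acceptable and $p^{l+1}\in P(\emptyset,E_{l+1})$.

This completes the construction. For each $e$, the conditions $p^l\setminus u_e$, $l\ge e$, generate a filter $G_e$ on $Q_e$ meeting all $\Sigma_{n_e}$ dense classes. The filter $G_0$ gives the reals $r_i$, the class $C$ and the set $X$, with the properties in Lemma 8(b) and (c).

Since $u_e\cap K=\emptyset$, each $M[G_e]$ contains $\langle c^\gamma:\gamma<\kappa\rangle$. So $M(X)$ satisfies the first $e$ axioms of ZFC, for every $e$. It has the cofinalities of $M$ because it is contained in $M[G_0]$. This proves (a).

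Each $\alpha\in C$ is exposed at index $0$ by all sufficiently late $p^l$. Hence $C\subseteq E_l$ for every $l$. Now let $W$ be any outer model of $M(X)$, and let $i=i_l\notin K$. The class
$$\{\alpha\in C:\alpha>\beta_l\text{ and }\alpha\text{ is }k_{l+1}\text{-correct}\}$$
is closed and unbounded. It is definable in $W$, since $C$ is definable from $r_0$ by Lemma 1. All its members have tags containing $i$, and it meets every closed unbounded class definable in $W$. So Lemma 9 gives (b). ⊣

*Proof of Corollary 3.* By Jensen's Coding Theorem (Beller-Jensen-Welch [82]), a countable transitive model of $\mathrm{ZFC}+\mathrm{GCH}$ has an outer model of $\mathrm{ZFC}+V=L[a]$, $a\subseteq\omega$, with the same cofinalities. About $L$ we have used only GCH, condensation, and the absoluteness of its hierarchy and canonical well-ordering. These hold for $L[a]$, with $a$ as a constant in all structures. So the proof of Theorem 1 applies, with $a$ as a parameter in $\varphi$. ⊣

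**Remarks.** The class $\Pi^1_2$ is optimal. By the Mansfield-Solovay theorem, a $\Sigma^1_2$ set with a nonconstructible member gains a new member when a Cohen real is added. So a $\Sigma^1_2$ set which is absolute even for that forcing has size at most $\aleph_1$.

The filters in the proof of Theorem 1 are only partially generic. We do not know whether, for every $\kappa$, the set in Theorem 1 can be generic for a single definable ZFC-preserving forcing, as the set in Theorem 2 is. Nor do we know whether the parameter in Corollary 3 can always be eliminated.

## References

Beller, Jensen, Welch [82] *Coding the Universe*, London Math. Soc. Lecture Note Series 47.

David [82] A very absolute $\Pi^1_2$ real singleton, *Ann. Math. Logic* 23, 101–120.

Friedman [90] The $\Pi^1_2$-singleton conjecture, *J. Amer. Math. Soc.* 3, 771–791.

Friedman [94] A large $\Pi^1_2$ set, absolute for set forcings, *Proc. Amer. Math. Soc.* 122, 253–256.

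Friedman [95] Provable $\Pi^1_2$-singletons, *Proc. Amer. Math. Soc.* 123; arXiv:math/9302201.

Friedman [97] Coding without fine structure, *J. Symbolic Logic* 62, 808–815.

Friedman [00] *Fine Structure and Class Forcing*, de Gruyter.

Harrington [77] Long projective wellorderings, *Ann. Math. Logic* 12.

Hechler [74] On the existence of certain cofinal subsets of ${}^\omega\omega$, *Proc. Sympos. Pure Math.* 13, Part II.

Holy, Krapf, Schlicht [18] Characterizations of pretameness and the Ord-cc, *Ann. Pure Appl. Logic* 169; arXiv:1710.10825.

Simpson [74] Forcing and models of arithmetic, *Proc. Amer. Math. Soc.* 43.

Stanley [94] A $\Pi^1_2$ singleton incompatible with $0^\#$, *Ann. Pure Appl. Logic* 66, 27–88.
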